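\documentclass[twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\usepackage{hyperref}

\begin{document}

\title{Cosmological thermodynamics with Unruh temperature of the fluid: An area law and optimal temperature thresholds for the holographic principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gibbs relation for the fluid inside the cosmological apparent horizon is studied for an arbitrary equation of state and spatial curvature. At the Unruh temperature $T_u$, the fluid entropy is found to equal the Bekenstein entropy of the horizon up to a constant, even in an inhomogeneous spherical universe. This corrects a volume law reported earlier, and makes the generalized second law equivalent to the null energy condition. For an adiabatic fluid in a Friedmann universe, $T_u$ is shown to be the exact threshold for the spatial holographic bound on surfaces of any shape, and all such fluids that stay at $T_u$ in a flat universe are determined. Finally, it is proved that the covariant entropy bound holds on every light-sheet of every Friedmann universe obeying the dominant energy condition, provided the fluid is at least six times as hot as the Hawking temperature $T_h$ of the horizon. The number six is optimal. In a flat universe the optimal threshold is $\frac{19}{4}T_h$ or, in terms of the Unruh temperature, $\frac{27}{8}T_u$.
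\end{abstract}

\maketitle

A black hole carries an entropy equal to a quarter of its horizon area in Planck units \cite{Bekenstein} and radiates at a temperature fixed by its surface gravity \cite{Hawking}. Two lines of work in cosmology have grown out of these facts. The first treats the Universe bounded by its apparent horizon as a thermodynamic system, and tests the generalized second law (GSL) and the approach to equilibrium \cite{Izquierdo,Tian,Pavon}. The second is the holographic principle, according to which a quarter of the area also limits the entropy of matter. Its spatial form concerns the matter inside a horizon \cite{FS,BakRey}. Its covariant form, due to Bousso \cite{Bousso,BoussoReview}, concerns the matter crossing any non-expanding null hypersurface.

The two lines meet in a proposal of Saha \cite{Saha}, who gave the fluid in a flat Friedmann-Lemaitre-Robertson-Walker (FLRW) universe the Unruh temperature \cite{Unruh} associated with the cosmic deceleration. He found that the Gibbs relation then becomes integrable, and reported an entropy proportional to the volume, in conflict with holography. This raises the question of how hot a cosmic fluid must be for the holographic principle to hold. The bounds have been checked for spheres and a constant equation of state (EoS) parameter $w=p/\rho$ \cite{BakRey,BoussoReview,HeZhang}, and open universes are known to saturate the covariant bound in order of magnitude \cite{BFL}. Flanagan, Marolf, and Wald (FMW) \cite{FMW} gave sufficient conditions valid in any spacetime. We shall see that these require about $26.6$ times the Hawking temperature in a flat universe, and that no fixed multiple suffices to meet them in open ones. The conditions of Ref.~\cite{BFM} require the entropy flux to vanish on the initial surface, and Pesci's criterion \cite{Pesci} restricts the thickness of a fluid layer. To our knowledge, the optimal temperature thresholds have not been determined.

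In this Letter, we shall first show that the Unruh temperature leads to an area law. We shall then find the fluids that can really have this temperature, and prove that it is the threshold for the spatial bound on surfaces of arbitrary shape. Lastly, we shall obtain the optimal thresholds for the covariant bound. The EoS is arbitrary throughout.

Let us take the FLRW line element
\begin{equation}
ds^2=-dt^2+a^2(t)\left[d\chi^2+f^2(\chi)\,d\Omega_2^2\right],
\end{equation}
with $f=\sinh\chi,\ \chi,\ \sin\chi$ for $k=-1,0,1$. In units $c=\hbar=\kappa_B=1$, the field equations are
\begin{equation}\label{efe}
H^2+\frac{k}{a^2}=\frac{8\pi G}{3}\rho,\qquad \dot\rho+3H(\rho+p)=0.
\end{equation}
Here $\rho>0$ includes any cosmological constant, and $H=\dot a/a>0$ unless stated otherwise. We write $q=-\ddot a/(aH^2)$ for the deceleration parameter, $d\eta=dt/a$ for conformal time, and $U(\chi)=\int_0^\chi f^2$.

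The comoving radius $\chi_A$ and the area radius $R_A$ of the apparent horizon are given by
\begin{equation}\label{hor}
\frac{f'(\chi_A)}{f(\chi_A)}=\dot a,\qquad
R_A=af(\chi_A)=\left(H^2+\frac{k}{a^2}\right)^{-1/2}.
\end{equation}
Differentiating, and using $(f'/f)'=-1/f^2$, we get
\begin{equation}\label{vel}
a\dot\chi_A=qH^2R_A^2,\qquad \dot R_A=4\pi GH(\rho+p)R_A^3.
\end{equation}
The Bekenstein entropy, the Hawking temperature \cite{CaiKim}, and the Unruh temperature are
\begin{equation}\label{temps}
S_A=\frac{\pi R_A^2}{G},\quad T_h=\frac{1}{2\pi R_A},\quad
T_u=-\frac{\ddot R}{2\pi\dot R}=\frac{qH}{2\pi},
\end{equation}
where $R=af(\chi)$ is differentiated along a comoving worldline. In a flat universe $\dot R=1$ at the horizon, so $T_u=qT_h$ is the temperature of Refs.~\cite{Saha,Mitra}.

The fluid inside the horizon has proper volume $V=4\pi a^3U(\chi_A)$. If its temperature is $T$, the Gibbs relation gives
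\begin{align}
T\,dS_f&=d(\rho V)+p\,dV=(\rho+p)(\dot V-3HV)\,dt\nonumber\\
&=4\pi qH^2(\rho+p)R_A^4\,dt.\label{gibbs}
\end{align}
Since $\dot S_A=8\pi^2H(\rho+p)R_A^4$, this is simply
\begin{equation}\label{master}
T\,dS_f=T_u\,dS_A.
\end{equation}
Thus, \emph{at the Unruh temperature, for any EoS and any curvature,}
\begin{equation}\label{area}
S_f=S_A+C,\qquad S_{eff}=S_A+S_f=2S_A+C,
\end{equation}
where $C$ is a constant. Isolated zeros of $q$ are crossed by continuity. The volume law of Ref.~\cite{Saha} can be traced to its Eq.~(11). For $k=0$ and $T=T_h$, Eq.~\eqref{gibbs} gives $\dot S_f=8\pi^2R_A^3(\rho+p)(\dot R_A-1)$, whereas that equation has $R_A^4$ in place of $R_A^3$.

It follows that the GSL, $\dot S_{eff}\geq0$, holds exactly when $\rho+p\geq0$. For $k=0$, with the jerk $j=\dddot a/(aH^3)$, we have $\dot S_A=2H(1+q)S_A$ and $\dot q=H(q+2q^2-j)$. Hence
\begin{equation}
\ddot S_{eff}=4H^2S_A\,(1+3q+3q^2-j).
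\end{equation}
For constant $w$ the bracket is $(1+q)^2$, so the equilibrium condition $\ddot S_{eff}<0$ fails, as found in Ref.~\cite{Saha}. For $\Lambda$CDM, $j=1$ and the bracket is $3q(1+q)$. The condition then holds precisely while $T_u<0$ (compare Ref.~\cite{Pavon}).

Homogeneity is not needed for Eq.~\eqref{master}. Consider any spherically symmetric perfect fluid with four-velocity $u$, unit radial vector $n$, and Misner-Sharp mass $m$. Writing $R_{un}=u^an^b\nabla_a\nabla_bR$ and so on, the Einstein equations give \cite{Hayward} $R_{un}=0$ and
\begin{equation*}
R_{uu}=-\frac{Gm}{R^2}-4\pi GRp,\qquad R_{nn}=\frac{Gm}{R^2}-4\pi GR\rho.
\end{equation*}
On the horizon, $u(R)=n(R)=\Gamma>0$. A tangent $\alpha u+vn$ to the horizon preserves $\nabla R\cdot\nabla R=0$, so $vR_{nn}=\alpha R_{uu}$. The enthalpy swept up by the horizon, which is the heat in Eq.~\eqref{gibbs}, is therefore
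\begin{equation}
4\pi R^2(\rho+p)v=-\frac RG(\alpha+v)R_{uu}=-\frac{R_{uu}}{2\pi\Gamma}\,dS_A.
\end{equation}
Now $R_{uu}$ is the value of $\ddot R$ for a freely falling particle momentarily at rest in the fluid. The coefficient of $dS_A$ is thus the Unruh temperature again, and Eqs.~\eqref{master} and \eqref{area} follow. This is the cosmological counterpart of the horizon identities of Hayward \cite{Hayward} and Padmanabhan \cite{Padmanabhan}.

So far $S_f$ has been defined by the Gibbs relation alone. A test of holography requires an entropy that the fluid actually carries. From now on we return to FLRW and consider an adiabatic fluid, for which
\begin{equation}\label{real}
s=\frac{s_0}{a^3}>0,\qquad S_f=sV,\qquad Ts=\rho+p.
\end{equation}
Equation~\eqref{master} continues to hold.\footnote{If there is a chemical potential with $\mu n\geq0$, the true temperature is at most $(\rho+p)/s$. Any lower bound on $T$ assumed below may then be imposed on the true temperature instead.} We put $\epsilon=S_f/S_A$, which equals $4Gs/(3H)$ when $k=0$.

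Which of these fluids stay at $T=T_u$ in a flat universe? Note that $q=0$ is impossible, since $T=0$ requires $q=-1$. So Eq.~\eqref{area} applies. With $\xi=C/S_A$, which is a constant multiple of $\rho$, it gives $s=3H(1+\xi)/(4G)$ and $\xi>-1$. Inserting this in $T_us=(1+q)H^2/(4\pi G)$, we find
\begin{equation}\label{family}
q=\frac{2}{1+3\xi},\quad w=\frac{1-\xi}{1+3\xi},\quad
\frac{dp}{d\rho}=1-\frac{4\xi(2+3\xi)}{(1+3\xi)^2}.
\end{equation}
Conversely, for this $s(\rho)$ one has $T=d\rho/ds=H/[\pi(1+3\xi)]=T_u$, so the list is complete. For $\xi>0$ the spatial bound $S_f\leq S_A$ fails. For $-\frac13<\xi<0$ sound is superluminal. For $-1<\xi<-\frac13$ the fluid is phantom and the GSL fails. Hence \emph{the only causal fluid at the Unruh temperature obeying both the GSL and the spatial bound is}
\begin{equation}\label{stiff}
p=\rho,\qquad s=\frac{3H}{4G},\qquad T=T_u=2T_h,\qquad S_f=S_A.
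\end{equation}
This is the holographic fluid of Banks and Fischler \cite{BanksFischler}, with its normalization fixed. On every branch obeying the GSL ($\xi>-\frac13$) we have $\dot H<-H^2$. So $H\to0$, $\xi\to0$, and $S_{eff}\to\infty$, and none of these fluids reaches equilibrium.

We now turn to surfaces of arbitrary shape. Let $\Sigma$ be a spacelike surface of area $A$. A light-sheet of $\Sigma$ is generated by orthogonal null geodesics with non-positive expansion, followed no further than their first caustic. The covariant bound states that the entropy $S_L$ crossing it is at most $A/4G$.

It is convenient to work in the static metric $ds^2/a^2$. Let $\kappa_1,\kappa_2$ be the principal rates of convergence of the generators at $\Sigma$ in this metric. After a conformal time lapse $\sigma$, the static area element is multiplied by
\begin{equation}
J=\left[f'(\sigma)-\kappa_1f(\sigma)\right]\left[f'(\sigma)-\kappa_2f(\sigma)\right],
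\end{equation}
both factors being positive before the caustic. A bundle of initial physical area $dA$ sweeps the comoving volume $J\,d\sigma\,dA/a^2$, with $a$ taken at $\Sigma$. The physical expansion is initially non-positive when $\kappa_1+\kappa_2\geq\pm2\dot a$, where the upper sign refers to future-directed generators. The inequality of the arithmetic and geometric means and Eq.~\eqref{hor} then give
\begin{equation}\label{J}
J\leq\left[f'(\sigma)\mp\dot af(\sigma)\right]^2=\frac{f^2(\chi_A\mp\sigma)}{f^2(\chi_A)}.
\end{equation}
Future-directed generators must end by $\sigma=\chi_A$. Past-directed ones, for which we use Eq.~\eqref{J} only when $k\leq0$, end by the time $t_1$ at which the fluid description begins. This may be the big bang or a later cutoff. Integrating Eq.~\eqref{J},
\begin{align}
4GS_L&\leq\int_\Sigma\epsilon\,dA\qquad\text{(future-directed)},\label{fut}\\
4GS_L&\leq\int_\Sigma N\,dA\qquad\text{(past-directed)},\label{past}
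\end{align}
where $\epsilon$ and $N$ are evaluated at the time of each point of $\Sigma$, and
\begin{equation}\label{N}
N=\frac{4\pi s_0}{S_A}\left[U(\psi)-U(\chi_A)\right],\qquad \psi=\chi_A+\eta-\eta_1.
\end{equation}
Equality in Eq.~\eqref{past} is attained by the outgoing past light-sheet of the round apparent horizon. From Eq.~\eqref{hor} we also obtain the kinematic identity
\begin{equation}\label{dpsi}
d\psi=\frac{1+qH^2R_A^2}{a}\,dt=\frac{d\ln R_A}{\dot a}.
\end{equation}

For the spatial bound, call $\Sigma$ \emph{admissible} if it is smooth, closed, and acausal, if its projection along the fluid lines bounds a compact comoving region $\Omega$, and if its ingoing future expansion is nowhere positive. Apparent horizons need not be round or lie at constant $t$ to be admissible. We claim that the entropy $S(\Omega)$ of the enclosed fluid obeys
\begin{equation}\label{HK}
4G\,S(\Omega)\leq\oint_\Sigma\epsilon\,dA.
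\end{equation}
To see this, extend the static metric to all values of $\eta$. The fluid line through an interior point of $\Omega$ meets the boundary of the future of $\Sigma$ at some event $P$. The static spacetime is globally hyperbolic, so $P$ lies on a null geodesic orthogonal to $\Sigma$ with no earlier focal point (Theorem 9.3.11 of Ref.~\cite{Wald}). This geodesic is ingoing. Otherwise its projection would leave $\Omega$ and cross $\partial\Omega$ again. By acausality, it would do so later than the point of $\Sigma$ above the crossing, which would put $P$ in the chronological future of $\Sigma$. The ingoing generators therefore sweep all of $\Omega$, and the integration leading to Eq.~\eqref{fut} proves Eq.~\eqref{HK}.

This argument combines Bousso's spacelike projection \cite{Bousso} with the Heintze-Karcher estimate, whose spacetime version is due to Wang, Wang, and Zhang \cite{WWZ}. Because it takes place in the static extension, it applies even if the physical light-sheet never closes.

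Suppose now that $T>0$ and $T\geq\lambda T_u$ for a constant $\lambda>0$, and that $\lambda S_f\leq S_A$ at $t_1$. The last condition holds automatically at a big bang with $\dot a\to\infty$, where both entropies vanish. By Eq.~\eqref{master},
\begin{equation}\label{mono}
d(S_A-\lambda S_f)=\left(1-\frac{\lambda T_u}{T}\right)dS_A\geq0,
\end{equation}
so $\epsilon\leq1/\lambda$ thereafter. For constant $w$ and $\lambda=1$, the monotonicity condition is equivalent to one found by He and Zhang \cite{HeZhang}. Combining Eqs.~\eqref{HK} and \eqref{mono}, we conclude that \emph{in any FLRW universe starting from such a big bang, a fluid with $T>0$ and $T\geq T_u$ has $S(\Omega)\leq A/4G$ for every admissible surface. If instead $0<T\leq T_u$, with strict inequality at some time, the bound is violated at all later times by the round horizon.}

For $k=0$ and $T\geq T_u$, the cases of equality are easily found. Equality requires $\epsilon=1$ on $\Sigma$, so by Eq.~\eqref{mono} the fluid has been that of Eq.~\eqref{stiff} up to then. It also requires $\kappa_1=\kappa_2=\dot a$. Let $X$ be the position vector of $\Sigma$ in the static (Minkowski) metric, and $K$ the ingoing null normal with $K^\eta=1$. Then $dK=-\dot a\,dX$ modulo $K$, so $d(X+K/\dot a)=K\varpi$ for some one-form $\varpi$. Another exterior derivative gives $dX\wedge\varpi=0$, and hence $\varpi=0$. Thus $X+K/\dot a$ is constant on each component of $\Sigma$. Its time component $\eta+1/\dot a$ increases strictly with $t$ by Eq.~\eqref{dpsi}. Each component is therefore a round apparent horizon at constant $t$.

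The past light-sheets are more demanding. Take $k=0$ and the hypotheses of Eq.~\eqref{mono}. The inequality $\lambda S_f\leq S_A$ reads $\chi_A\leq Y$, where
\begin{equation*}
Y=\left(\frac{3S_A}{4\pi\lambda s_0}\right)^{1/3}\propto R_A^{2/3}.
\end{equation*}
Since $R_A$ increases, Eq.~\eqref{dpsi} gives $d\psi=\chi_A\,d\ln R_A\leq\frac32dY$. Initially $\psi=\chi_A\leq Y$, so $\psi\leq\frac32Y$ at all times, and
\begin{equation}\label{278}
N\leq\frac{\psi^3}{\lambda Y^3}\leq\frac{27}{8\lambda}.
\end{equation}

This constant cannot be lowered. Let the Universe be stiff, with $\epsilon=1/\lambda$, from the big bang until a time $t_*$, so that $\psi=\frac32Y$ at $t_*$. Afterwards choose a smooth $q(t)\in(-1,2]$ with $\int_{t_*}^\infty(1+q)H\,dt=\delta$. Since $d\ln\epsilon/d\ln a=q-2\leq0$, we have at all times
\begin{equation*}
T=\frac{(1+q)H}{3\pi\epsilon}\geq\frac{\lambda(1+q)H}{3\pi}\geq\lambda T_u.
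\end{equation*}
After $t_*$, the radius $R_A$ grows only by the factor $e^\delta$, while $\psi$ increases and $\chi_A\to0$. Hence $\liminf N\geq27e^{-2\delta}/(8\lambda)$, with $\delta$ as small as we please.\footnote{These examples obey the dominant energy condition, but $dp/d\rho$ is large during the transition.} Therefore, \emph{in a flat universe starting from a big bang with $\dot a\to\infty$, the conditions $T>0$ and $T\geq\frac{27}{8}T_u$ imply the covariant bound on every light-sheet, and $\frac{27}{8}$ is optimal.}

The Unruh temperature itself is never sufficient. On the branches $\xi>-\frac13$ of Eq.~\eqref{family}, we have $\epsilon\to1$, $\chi_A\to\infty$, and $d\eta/d\chi_A=1/q\to\frac12$ at late times. So $\psi/\chi_A\to\frac32$ and
\begin{equation}\label{198}
N=\epsilon\left(\frac{\psi^3}{\chi_A^3}-1\right)\longrightarrow\frac{19}{8}.
\end{equation}
A conflict with holography thus survives, but it concerns the past light-sheet and amounts to a finite factor.

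We finally obtain a criterion which needs no initial condition and covers all three curvatures. Assume the dominant energy condition and $T\geq\lambda T_h$, and put
\begin{equation}
h=\frac1{R_A},\qquad z=\frac{2G\lambda s}{3h}.
\end{equation}
By Eqs.~\eqref{vel} and \eqref{real},
\begin{equation}\label{dh}
3zh\leq\frac{4\pi G(\rho+p)}{h}=-\frac{dh}{d\ln a}\leq3h,
\end{equation}
where the last step uses $p\leq\rho$. In particular, $0<z\leq1$.

Consider first $k\leq0$. Here $H$ never vanishes, so by time reversal we may keep $H>0$. Fix a time $t$, and define $y$ by $f(\chi_A)=z^{1/3}y$. Then $4\pi s_0/S_A=6/(\lambda y^3)$. Since $U\leq f^3/3$, we have
\begin{equation}\label{eN}
\epsilon\leq\frac{2z}{\lambda}\leq\frac2\lambda,\qquad
N=\frac{6}{\lambda}\,\frac{U(\psi)-U(\chi_A)}{y^3}.
\end{equation}
The first relation settles the future light-sheets. For the past ones, note that $zh\propto a^{-3}$. Integrating the lower bound in Eq.~\eqref{dh} shows that, when the scale factor was $a/b$, the inverse horizon radius was at least $h(1+\nu)$, with $\nu=z(b^3-1)$.

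Replace the true history by this lower bound and continue it to $b=\infty$. This can only increase the elapsed conformal time $\int(a^2h^2-k)^{-1/2}d\ln a$. In the new history $f(\chi_A)=y(z+\nu)^{1/3}/(1+\nu)$, which tends to zero as $\nu\to\infty$. Applying Eq.~\eqref{dpsi} to it, we get
\begin{equation}\label{Psi}
\psi\leq\Psi(z)=\int_0^\infty g\!\left(\frac{y(z+\nu)^{1/3}}{1+\nu}\right)\frac{d\nu}{1+\nu},
\end{equation}
where $g(r)=r/\sqrt{1-kr^2}$. For $k\leq0$ the function $g$ is increasing and concave, so $\Psi$ is concave in $z$ at fixed $y$. It therefore lies below its tangent at $z=1$. The substitution $r=y(1+\nu)^{-2/3}$ gives
\begin{equation}\label{tangent}
\Psi(1)=\frac32\int_0^y\frac{g}{r}\,dr,\quad
\Psi'(1)=\frac12\int_0^yg'\left(\frac ry\right)^{3/2}dr.
\end{equation}

For $k=0$ these values are $3y/2$ and $y/5$. Hence
\begin{equation}\label{flat}
N\leq\frac2\lambda\left[\left(\frac{13+2z}{10}\right)^3-z\right]\leq\frac{19}{4\lambda},
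\end{equation}
because the bracket is convex, and equals $2.197$ at $z=0$ and $19/8$ at $z=1$.

For $k=-1$, write $y=\sinh x$. Then $\Psi(1)=3x/2$, and $(r/y)^{3/2}\geq(r/y)^2$ gives
\begin{equation*}
\Psi'(1)\geq D=\frac{x-\tanh x}{2y^2}.
\end{equation*}
Moreover,
\begin{equation*}
U(\chi_A)=z\int_0^y\frac{r^2\,dr}{\sqrt{1+z^{2/3}r^2}}\geq zU(x).
\end{equation*}
It follows that
\begin{equation}
U(\psi)-U(\chi_A)\leq M(z)=U\!\left(\tfrac32x-(1-z)D\right)-zU(x).
\end{equation}
The argument of $U$ is at least $\Psi(z)\geq0$, so $M$ is convex on $[0,1]$. It suffices to bound $M$ at the end points. We use the identity
\begin{equation}\label{U32}
U\!\left(\tfrac32x\right)=\tfrac14\sinh3x-\tfrac34x=y^3+\tfrac34(y-x).
\end{equation}
At $z=1$, the inequality $\sinh^2x\geq2(\cosh x-1)$ integrates to $U(x)\geq2(y-x)$. Thus $M(1)\leq y^3$.

At $z=0$, we note that $(\sinh^2\chi\tanh\chi)'\geq2\sinh^2\chi$. This gives $U'/U\geq2\coth\chi\geq\coth x$ for $0<\chi\leq2x$. Comparing Taylor coefficients shows that $x\cosh x-y\geq2(y-x)$, that is, $D\coth x\geq(y-x)/y^3$. Therefore
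\begin{equation*}
M(0)\leq y^3\left[1+\frac{3(y-x)}{4y^3}\right]e^{-(y-x)/y^3}\leq y^3.
\end{equation*}
We have proved that, for $k=-1$,
\begin{equation}\label{open}
N\leq\frac6\lambda.
\end{equation}

Both Eq.~\eqref{flat} and Eq.~\eqref{open} are sharp. The causal fluid $p=\rho$, $s=3h/(2G\lambda)$ has $T=\lambda T_h$ and $z=1$, and for it $\psi=\Psi(1)$ when $t_1$ is the big bang. In the flat case it gives $N=19/(4\lambda)$ at all times. In the open case it gives $N=6[U(3x/2)-U(x)]/(\lambda y^3)$, which tends to $6/\lambda$ at late times by Eq.~\eqref{U32}.

For $k=1$ the Universe may recollapse, and we argue directly from the Raychaudhuri equation, in the manner of Refs.~\cite{FMW,BFM}. Here $h^2=8\pi G\rho/3\geq H^2$, and $z\leq1$ holds for either sign of $H$. Along any generator, let a prime denote the derivative with respect to an affine parameter $\tau$. Let $\mathcal A$ be the area factor, initially $1$, and put
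\begin{equation*}
\vartheta=-\frac{\mathcal A'}{2\mathcal A},\qquad \omega=|t'|\propto\frac1a,\qquad \beta=\frac12G\lambda s\omega.
\end{equation*}
Then $\vartheta\geq0$, and
\begin{equation*}
\vartheta'\geq F=4\pi G(\rho+p)\omega^2\geq4h\omega\beta.
\end{equation*}
Since $\beta\propto a^{-4}$, this gives $|\beta'|\leq F$, while $z\leq1$ gives $F\geq\frac{16}{3}\beta^2$. Define the locally Lipschitz function
\begin{equation*}
W=\frac12+\frac3{16}\max(0,1-\zeta),\qquad \zeta=\frac\vartheta\beta.
\end{equation*}
For $\zeta\geq1$ we have $(W\mathcal A)'=-\vartheta\mathcal A\leq-\beta\mathcal A$ almost everywhere. For $\zeta<1$ we have $\zeta'\geq(1-\zeta)F/\beta\geq\frac{16}3(1-\zeta)\beta$, and so
\begin{equation*}
(W\mathcal A)'\leq-\zeta\beta\mathcal A-(1-\zeta)\beta\mathcal A=-\beta\mathcal A.
\end{equation*}
Thus $\int\beta\mathcal A\,d\tau\leq11/16$. The entropy per unit initial area is $\int s\omega\mathcal A\,d\tau$, and hence
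\begin{equation}\label{closed}
4GS_L\leq\frac{11}{2\lambda}\,A.
\end{equation}

Collecting Eqs.~\eqref{fut}, \eqref{past}, \eqref{eN}, \eqref{flat}, \eqref{open}, and \eqref{closed}, we reach our main conclusion. \emph{In every FLRW universe with an adiabatic fluid obeying the dominant energy condition, $T\geq6T_h$ implies $S_L\leq A/4G$ for every light-sheet of every spacelike surface. The constant $6$ is optimal. For flat universes, the optimal constant is $19/4$.}

It is instructive to compare this with the FMW theorem \cite{FMW}. In Planck units, that theorem gives the covariant bound if the entropy current satisfies $(s_aK^a)^2\leq\alpha_1T_{ab}K^aK^b$ and $|K^aK^b\nabla_as_b|\leq\alpha_2T_{ab}K^aK^b$ for null $K$, with $(\pi\alpha_1)^{1/4}+(\alpha_2/\pi)^{1/2}=1$. For our fluid, the two conditions read $(\rho+p)/T^2\leq\alpha_1$ and $4|H|/T\leq\alpha_2$. In the flat case our hypotheses supply $\alpha_1=3\pi/\lambda^2$ and $\alpha_2=8\pi/\lambda$, so the theorem needs
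\begin{equation*}
\lambda\geq\left[(3\pi^2)^{1/4}+\sqrt8\right]^2\approx26.6,
\end{equation*}
against the optimal $4.75$. In the open case $H/h$ can be unbounded, so no fixed $\lambda$ ensures the second condition.

To summarize, the Gibbs relation on the apparent horizon takes the form $T\,dS_f=T_u\,dS_A$. The Unruh temperature therefore gives the fluid an area entropy, and the GSL reduces to the null energy condition. For an adiabatic fluid, $T_u$ separates the temperatures that respect the spatial holographic bound from those that violate it, whatever the shape of the surface. The covariant bound needs a hotter fluid, with optimal thresholds $6T_h$ in general and $\frac{19}4T_h$ or $\frac{27}8T_u$ in a flat universe. We have not found the optimal constant for closed universes taken separately. It is at most $11/2$ by Eq.~\eqref{closed}, and at least $19/4$, since the closed stiff universe approaches the flat one near the big bang. Our holographic results are classical and rely on entropy conservation and on the FLRW geometry. The stiff fluid is known to behave differently in strongly anisotropic universes \cite{Masoumi}.

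Finally, let us return to the suggestion in Ref.~\cite{Saha} that negative Unruh temperatures may be connected with dark energy. Equation~\eqref{family} shows that an adiabatic fluid without chemical potential can realize this idea in a flat universe only on the branch $-1<\xi<-\frac13$. That branch is phantom, in line with the known link between phantom energy and negative temperature \cite{Gonzalez}, and it violates the GSL. A dark energy model at the Unruh temperature that respects the GSL would therefore have to go beyond Eq.~\eqref{real}, for instance through a chemical potential or particle creation.

\end{document}
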